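\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\obsc}{\operatorname{obs}_{\mathrm c}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On convex obstacle numbers of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convex obstacle number of a graph is the least number of convex polygons among which its vertices can be placed so that two vertices see each other exactly when they are adjacent. We prove that planar graphs on $n$ vertices have convex obstacle number $O(\log n)$, and that the same holds for graphs on any fixed surface. The best published bound was linear in $n$, and Mukkamala asked in 2011 for a sublinear one.

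Mukkamala also asked whether a constant number of convex obstacles suffices for planar graphs. We show that it does when the maximum degree is bounded. For unbounded degree, we do not decide whether the logarithm can be replaced by a constant.
\end{abstract}

\section{Introduction}

An \emph{obstacle representation} of a graph $G=(V,E)$ consists of a set of pairwise disjoint closed simple polygons, called \emph{obstacles}, and of a placement of the vertices at distinct points in general position outside the obstacles. We require that two vertices are adjacent if and only if the segment between them avoids all the obstacles. The edges may cross each other. The \emph{obstacle number} of $G$ is the least number of obstacles in such a representation.

A single obstacle can wind around all the vertices and restrict the view of each of them separately. It is therefore natural to ask what can be done with obstacles of a simple shape. The \emph{convex obstacle number} of $G$, denoted $\obsc(G)$, is the least number of obstacles in a representation whose obstacles are all convex. Both parameters were introduced by Alpert, Koch and Laison~\cite{AKL}.

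Mukkamala~\cite[Section~2.6]{Mukkamala} asked whether planar graphs have bounded convex obstacle number, and also raised the problem of finding any sublinear bound. Our first main result, Theorem~\ref{thm-log} in Section~\ref{sec-log}, solves the latter problem: every planar graph on $n$ vertices satisfies $\obsc(G)=O(\log n)$. Our second main result, Theorem~\ref{thm-degree} in Section~\ref{sec-degree}, answers the former question for graphs of bounded degree: every planar graph of maximum degree $\Delta\ge2$ satisfies $\obsc(G)\le\Delta^{O(1)}$. We do not obtain a constant bound for all planar graphs.

We next summarise the earlier results for the graph classes closest to ours.

\emph{General graphs} on $n$ vertices have convex obstacle number $O(n\log n)$, by a theorem of Balko, Cibulka and Valtr~\cite{BCV}. For graphs of bounded chromatic number, the same authors obtained the bound $O(n)$. Balko et al.~\cite{Balko} showed that this is tight even for bipartite graphs.

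\emph{Outerplanar graphs} have obstacle number at most one~\cite{AKL}. Answering a question from~\cite{AKL}, Fulek, Saeedi and Sar{\i}\"oz~\cite{FSS} proved that their convex obstacle number is at most five.

\emph{Planar graphs} have mostly been studied with arbitrary obstacles. One obstacle is enough for bipartite planar graphs~\cite{GOV} and for graphs of treewidth two~\cite{Firman}, but not for the icosahedron~\cite{Berman}. For convex obstacles, we know of no published bound below the linear one. If edge crossings are forbidden, then linearly many convex obstacles are needed already for trees, as shown by Di Giacomo et al.~\cite{DiGiacomo}.

Both our proofs reduce the geometry to a problem about real numbers. Suppose that two sets of points lie on two parallel lines. Then all the segments between the two sets whose endpoints have a given sum of coordinates pass through a common point. This observation underlies the linear bound of Balko, Cibulka and Valtr~\cite{BCV}, who spend one obstacle on each sum. We use weighted sums, and we choose the coordinates so that the sums belonging to edges are separated from those belonging to non-edges by a small number of intervals. The reduction is described in Section~\ref{sec-labels}.

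All our graphs are finite and simple, and all logarithms are binary.

\section{From real labels to obstacles}\label{sec-labels}

A \emph{labelling} of a graph $G=(V,E)$ with $c$ colours consists of
\begin{itemize}
\item a proper colouring $\varphi\colon V\to\{1,\dotsc,c\}$,
\item an injective map $x\colon V\to\R$, and
\item a positive \emph{weight} $\lambda_{ij}$ for every two distinct colours $i$ and $j$, such that $\lambda_{ij}\lambda_{ji}=1$.
\end{itemize}
If the vertices $v$ and $w$ have distinct colours $i$ and $j$, then their \emph{offset} is
\[
\delta(v,w)=x(w)-\lambda_{ij}\,x(v).
\]
Note that $\delta(v,w)=-\lambda_{ij}\,\delta(w,v)$. By an \emph{$m$-set} we mean a union of at most $m$ open intervals of the real line.

\begin{lemma}\label{lem-geometry}
Let $G$ have a labelling with $c$ colours. Suppose that for every two colours $i<j$ there is an $m$-set $D_{ij}$ such that a vertex $v$ of colour $i$ is adjacent to a vertex $w$ of colour $j$ if and only if $\delta(v,w)\in D_{ij}$. Then $\obsc(G)\le c+(m+1)\binom c2$.
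\end{lemma}
\begin{proof}
Choose distinct points $t_1,\dotsc,t_c$ on the unit circle. For $i<j$, let
\[
q_{ij}=\frac{\lambda_{ij}t_i+t_j}{1+\lambda_{ij}},
\]
which is an interior point of the chord $t_it_j$. We may assume that $q_{ij}$ lies on no other chord $t_kt_l$. Indeed, this is automatic for chords with a common endpoint, and if the four indices are distinct, then for any $t_i$, $t_j$ and $t_k$ only one position of $t_l$ is excluded.

Let $B_i$ be the closed unit disk touching the unit circle from the outside at~$t_i$, and let $\tau_i$ be the counterclockwise unit tangent vector of the unit circle at~$t_i$. Let $\eps>0$ be a small parameter. We place a vertex $v$ of colour $i$ on the boundary of $B_i$, at signed arc distance $\eps x(v)$ from $t_i$, measured in the direction~$\tau_i$. Its position is therefore
\[
t_i+\eps x(v)\tau_i+O(\eps^2).
\]
All the asymptotic notation in this proof refers to $\eps\to0$, with the labelling fixed.

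We first block the pairs of equal colour. If there are at least two vertices of colour $i$, let $O_i$ be the convex hull of the midpoints of all pairs of them. The set $O_i$ meets every segment between two such vertices, and it lies in the interior of~$B_i$. The outer normal of $B_i$ at $t_i$ is $-t_i$, and $\langle t_j-t_i,-t_i\rangle>0$ for $j\ne i$. Hence, for small $\eps$, a segment from a vertex of colour $i$ to a vertex of another colour meets $B_i$ only in its endpoint, and so it avoids~$O_i$.

Now fix two colours $i<j$, and let $\nu$ be a unit normal of the chord $t_it_j$. The vector $\tau_i+\tau_j$ is orthogonal to $\nu$, while $\tau_j$ is not. We may thus choose the sign of $\nu$ so that $\sigma=\langle\tau_j,\nu\rangle=-\langle\tau_i,\nu\rangle$ is positive. Let $v$ have colour $i$ and let $w$ have colour~$j$. The segment $vw$ meets the line $q_{ij}+\R\nu$ in a convex combination of its endpoints in which $w$ has coefficient $1/(1+\lambda_{ij})+O(\eps)$. The intersection point is consequently
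\begin{equation}\label{eq-crossing}
q_{ij}+\frac{\eps\sigma}{1+\lambda_{ij}}\bigl(\delta(v,w)+O(\eps)\bigr)\nu.
\end{equation}

The complement of $D_{ij}$ has at most $m+1$ components, and there are finitely many offsets. We can therefore find at most $m+1$ pairwise disjoint compact intervals, independent of $\eps$, whose interiors contain the offsets of all the non-adjacent pairs of colours $i$ and $j$, and which contain no offset of an adjacent pair. For each of these intervals $I$, we take as an obstacle the segment
\[
q_{ij}+\frac{\eps\sigma}{1+\lambda_{ij}}\,I\,\nu.
\]
By~\eqref{eq-crossing}, for small $\eps$ the segment $vw$ meets one of these obstacles if and only if $v$ and $w$ are non-adjacent.

As $\eps\to0$, the set $O_k$ shrinks to $t_k$, the obstacles made for the colours $k<l$ shrink to $q_{kl}$, and the segment $vw$ tends to the chord $t_it_j$. Thus, for small $\eps$, the obstacles are pairwise disjoint and contain no vertices, no edge meets an obstacle, and every non-edge meets one. We replace each obstacle by a slightly larger convex polygon containing it in its interior. After that, a sufficiently small perturbation brings the vertices into general position without changing their visibility.
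\end{proof}

In a sparse graph, it is enough to control the offsets of one edge at a time. Given a labelling and two vertices $v$ and $u$ of distinct colours, we say that a set $D\subseteq\R$ \emph{selects} the pair $(v,u)$ if $u$ is the unique vertex $w$ of colour $\varphi(u)$ with $\delta(v,w)\in D$.

\begin{lemma}\label{lem-select}
Let $c$, $d$, $m$ and $t$ be positive integers. Let $G$ have a labelling with $c$ colours and an orientation with out-degrees at most~$d$. Suppose that $\cD$ is a family of at most $t$ $m$-sets, and that every arc $(v,u)$ is selected by some member of~$\cD$. Then $\obsc(G)\le 2dmk^2$, where $k=c(ct+1)^d$.
\end{lemma}
\begin{proof}
For each arc $(v,u)$, fix a set $D(v,u)\in\cD$ that selects it. The \emph{profile} of $v$ consists of the colour $\varphi(v)$ and of the set of all the pairs $(\varphi(u),D(v,u))$, where $u$ is an out-neighbour of~$v$. There are at most $k$ profiles. We use them as the colours of a new labelling with the same map~$x$.

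Consider two profiles $A$ and $A'$, with original colours $i$ and $j$ respectively. If $i=j$, there are no edges between the two classes, so we use the weight $1$ and put $D_{AA'}=\emptyset$.

If $i\ne j$, we keep the weight $\lambda_{ij}$. Let $D_{AA'}$ be the union of the sets $D$ such that $(j,D)$ occurs in $A$, and of the sets $-\lambda_{ij}D$ such that $(i,D)$ occurs in~$A'$. This is a $2dm$-set. Let $v$ have profile $A$ and let $w$ have profile~$A'$. By the definition of selection, $\delta(v,w)$ belongs to a set of the first kind if and only if $(v,w)$ is an arc, and it belongs to a set of the second kind if and only if $(w,v)$ is an arc. Hence $v$ and $w$ are adjacent if and only if $\delta(v,w)\in D_{AA'}$.

Lemma~\ref{lem-geometry} now gives $\obsc(G)\le k+(2dm+1)\binom k2\le 2dmk^2$.
\end{proof}

\section{A logarithmic bound}\label{sec-log}

We will apply Lemma~\ref{lem-select} with $m=O(\log n)$ and with $c$, $d$ and $t$ bounded. The labelling is built in three stages: for trees, for planar chordal graphs, and for products of these with a path. Only the first stage needs more than a bounded number of intervals.

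An \emph{ordered tree} is a rooted tree in which the children of each vertex are linearly ordered. We write $p(v)$ for the parent of $v$, and $v^+$ for the sibling immediately following~$v$. The \emph{targets} of $v$ are those of the four vertices $v$, $v^+$, $p(v)$ and $p(v)^+$ that exist. The proof of the next lemma uses the heavy path decomposition of Sleator and Tarjan~\cite{ST}.

\begin{lemma}\label{lem-tree}
Let $n\ge2$ and $m=7(\lfloor\log n\rfloor+1)$. There is a family $\cD$ of at most $33$ $m$-sets such that every ordered tree $T$ with at most $n$ vertices has a map $\xi\colon V(T)\to\R$ with the following property: whenever $u$ is a target of $v$, there is a set $D\in\cD$ for which $u$ is the unique vertex $w$ of $T$ with $\xi(w)-\xi(v)\in D$.
\end{lemma}
\begin{proof}
We assign to each vertex $v$ an \emph{index} $i(v)$. The root has index~$0$. The children of a vertex are numbered in their order by consecutive integers, possibly negative, so that a child with the largest subtree has index~$0$. The \emph{rank} $r(v)$ is the number of proper ancestors of $v$ with nonzero index. The subtree of a vertex with nonzero index has at most half the size of the subtree of its parent, so all the ranks are at most $\rho=\lfloor\log n\rfloor$.

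Put $B=10n$. Let $y$ be equal to $0$ at the root, and for any other vertex $v$, of rank $r$, let
\[
y(v)=y(p(v))+B^{-2r}+i(v)B^{-2r-1}.
\]
Consider the path from the root to $v$, with the root omitted. For $0\le s\le r$, its vertices of rank $s$ are consecutive, and all of them except possibly the last have index~$0$. Let $h_s$ be their number, and let $i_s$ be the index of the last one. When $v$ is the root, put $h_0=i_0=0$. Then
\[
y(v)=\sum_{s=0}^{r}\bigl(h_sB^{-2s}+i_sB^{-2s-1}\bigr).
\]
The sequence $h_0,i_0,\dotsc,h_r,i_r$ determines $v$, and its terms are integers of absolute value less than~$n$. It follows that $|y(v)|<2n$, and that $y$ is injective on the vertices of any given rank. Since $i_r=i(v)$, we get the following two facts about distinct vertices $w$ and $w'$ of rank~$r$.
\begin{itemize}
\item[(a)] We have $|y(w)-y(w')|\ge B^{-2r-1}$.
\item[(b)] If $i(w)=i(w')$, then $|y(w)-y(w')|\ge B^{-2r}$.
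\end{itemize}

The \emph{kind} $\kappa(v)\in\{0,\dotsc,7\}$ of a vertex encodes three bits: the parity of its depth, the parity of its index, and whether its index belongs to $\{0,1\}$. The \emph{type} of $v$ is $\theta(v)=8r(v)+\kappa(v)$.

Let $v$ have rank $r$, and let $u\ne v$ be a target of~$v$. Then $\kappa(u)\ne\kappa(v)$, and we are in one of the four cases of the following table. For each case $a$, the table gives the rank $r_a$ of $u$ and defines an open interval $J_a(r)$.
\[
\begin{array}{c|l|c|c|c}
a&\text{case}&r_a&\text{centre of }J_a(r)&\text{length}\\ \hline
1&u=v^+&r&B^{-2r-1}&B^{-2r-1}\\
2&u\in\{p(v),p(v)^+\},\ i(p(v))=0&r&-B^{-2r}&B^{-2r}\\
3&u=p(v),\ i(p(v))\ne0&r-1&0&B^{-2r+1}\\
4&u=p(v)^+,\ i(p(v))\ne0&r-1&B^{-2r+1}&B^{-2r+1}
\end{array}
\]
The difference $y(u)-y(v)$ lies in $J_a(r)$. Indeed, its distance from the centre is $0$ in case~1, at most $nB^{-2r-1}$ in case~2, and at most $2B^{-2r}$ in cases 3 and~4. Moreover, $u$ is the only vertex $w$ of type $\theta(u)$ with $y(w)-y(v)\in J_a(r)$. In cases 1, 3 and 4, this follows from~(a). In case~2, the index of $u$ is $0$ or $1$, so it is determined by the kind of $u$, and we use~(b).

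It remains to make the types recognisable from the differences. Define
\[
\xi(v)=B\cdot2^{\theta(v)}+y(v).
\]
For $a\in\{1,2,3,4\}$ and a kind $\kappa$, let $D_{a,\kappa}$ be the union of the intervals
\begin{equation}\label{eq-intervals}
B\bigl(2^{8r_a+\kappa}-2^{8r+\kappa'}\bigr)+J_a(r)
\end{equation}
over all the kinds $\kappa'\ne\kappa$ and all $r\le\rho$ with $r_a\ge0$. These are $32$ $m$-sets, and they do not depend on~$T$.

Suppose that $\xi(w)-\xi(v)$ lies in the interval~\eqref{eq-intervals}. We have $J_a(r)\subseteq(-2,2)$, $|y(w)-y(v)|<4n$ and $4n+2<B$. Therefore
\[
2^{\theta(w)}-2^{\theta(v)}=2^{8r_a+\kappa}-2^{8r+\kappa'}.
\]
A nonzero difference of two powers of two determines both of them. Hence $\theta(v)=8r+\kappa'$, $\theta(w)=8r_a+\kappa$, and $y(w)-y(v)\in J_a(r)$. This shows that a target $u\ne v$ in case $a$ is the unique vertex $w$ with $\xi(w)-\xi(v)\in D_{a,\kappa(u)}$.

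Finally, the values of $\xi$ are pairwise distinct multiples of $B^{-2\rho-1}$. The open interval of radius $B^{-2\rho-1}$ around $0$ thus serves for the target $u=v$.
\end{proof}

Let $H$ be a connected graph with a root. The \emph{depth} $\dep(v)$ of a vertex is its distance from the root. A \emph{piece} of $H$ is a component of the subgraph induced by the vertices of a given depth. The \emph{shadow} of a piece of depth $j\ge1$ is the set of its neighbours of depth $j-1$. Recall that a graph is \emph{chordal} if it has no induced cycle of length at least four. The next lemma applies twice a well-known layering argument for chordal graphs~\cite{DMW,KP}.

\begin{lemma}\label{lem-pieces}
Let $H$ be a connected planar chordal graph with a root.
\begin{itemize}
\item[(i)] Every shadow is a clique, and in particular it lies in a single piece.
\item[(ii)] For every piece $C$ there is an ordered tree $T_C$ on the vertices of $C$ such that each nonempty clique of $C$ consists of targets of one of its vertices.
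\end{itemize}
\end{lemma}
\begin{proof}
Part (i) holds in every connected chordal graph. It is clear for pieces of depth~$1$. Suppose that the shadow of a piece $C$ of depth $j\ge2$ contains two non-adjacent vertices. Join them by a shortest path with interior in $C$, and by a shortest path whose interior vertices have depth at most $j-2$. The two paths form an induced cycle of length at least four, a contradiction.

For part (ii), we may assume that $C$ has more than one vertex, and hence positive depth. Choose a root in $C$, and refer to the depths, pieces and shadows of the rooted graph $C$ as \emph{inner} ones.

We claim that every inner piece $Q$ is a path. We may assume that $Q$ has positive inner depth. Let $X$ be the set of vertices of $H$ of smaller depth than $C$, and let $Y$ be the set of vertices of $C$ of smaller inner depth than~$Q$. The sets $X$ and $Y$ are disjoint, they induce connected subgraphs, there is an edge between them, and every vertex of $Q$ has a neighbour in each of them. A cycle in $Q$ would therefore give a $K_5$-minor of $H$, and a vertex with three neighbours in $Q$ would give a $K_{3,3}$-minor. This proves the claim.

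Direct each of these paths arbitrarily. By part (i) applied to $C$, the inner shadow of an inner piece $Q$ is a single vertex or a pair of consecutive vertices of another inner piece. Make the first vertex of this shadow the parent of all the vertices of~$Q$. Order the children of each vertex by concatenating the directed paths that they form. In the resulting tree $T_C$, every edge of $C$ joins some vertex $v$ to $v^+$, to $p(v)$ or to $p(v)^+$.

Direct each such edge away from~$v$. Every arc either decreases the inner depth or goes to a later sibling, so the orientation is acyclic. Each nonempty clique therefore has a vertex with arcs to all its other vertices.
\end{proof}

We need two results from the literature. Recall that the \emph{strong product} $H\boxtimes H'$ has vertex set $V(H)\times V(H')$, and two distinct pairs are adjacent if they are equal or adjacent in each coordinate. The product structure theorem states that every graph of Euler genus $g$ is a subgraph of $H\boxtimes P\boxtimes K_{\max\{2g,3\}}$, for some path $P$ and some planar graph $H$ of treewidth at most three. It is due to Dujmovi\'c et al.~\cite{DJMMUW} for planar graphs, and to Distel et al.~\cite[Theorem~3]{DHHW} in general. The second result states that every planar graph of treewidth at most three is a subgraph of a planar $3$-tree, and hence of a planar chordal graph~\cite{EC,KV}.

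\begin{theorem}\label{thm-log}
For every $g\ge0$ there is a constant $c_g$ such that every graph $G$ of Euler genus at most $g$ with $n\ge2$ vertices satisfies $\obsc(G)\le c_g\log n$. In particular, planar graphs have convex obstacle number $O(\log n)$.
\end{theorem}
\begin{proof}
Put $b=\max\{2g,3\}$ and $q=2b-1$. By the results above, $G$ is a subgraph of $H\boxtimes P\boxtimes K_b$ with $H$ planar and chordal. We delete the vertices of $H$ not used by $G$, and we connect the remaining components by bridges. Thus we may assume that $H$ is connected and has at most $n$ vertices. Number the vertices of $P\boxtimes K_b$ by $0,\dotsc,N$ along the path. The vertices of $G$ are now pairs $(v,\ell)$ with $v\in V(H)$ and $0\le\ell\le N$. If $(v,\ell)$ is adjacent to $(u,\ell')$, then $|\ell-\ell'|\le q$, and $u$ and $v$ are equal or adjacent in~$H$.

Choose a root in $H$, and apply Lemma~\ref{lem-tree} to each of the trees $T_C$ from Lemma~\ref{lem-pieces}. This gives a map $\xi\colon V(H)\to\R$ and a family $\cD$ common to all the pieces. Since every vertex is its own target, $\xi$ is injective on each piece. Call $\xi(w)-\xi(v)$ a \emph{local difference} if $v$ and $w$ lie in the same piece.

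After translating $\xi$ and rescaling both $\xi$ and $\cD$, we may assume that $\xi$ takes values in $[0,1]$. We then shorten the intervals forming the sets of $\cD$, without changing which local differences they contain, so that they lie in $(-2,2)$ and none of their endpoints is a local difference. Fix $\eta\in(0,1)$ smaller than the absolute value of any nonzero local difference, and smaller than the distance from any local difference to any endpoint.

We first combine the pieces into a map $z\colon V(H)\to\R$. Give the pieces distinct numbers $\iota(C)\in\{1,\dotsc,n\}$. By Lemma~\ref{lem-pieces}, the shadow of a piece $C$ of positive depth contains a vertex $s(C)$ such that the whole shadow consists of targets of~$s(C)$. Put $\Lambda=100n/\eta$. Let $z$ be equal to $R$ at the root of $H$, where $R>0$ will be chosen later. For $v$ in a piece $C$ of positive depth, let
\[
z(v)=\Lambda z(s(C))+10\,\iota(C)+\xi(v).
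\]
For any choice of $R$, this map has the following properties.
\begin{itemize}
\item[(A)] If $v$ and $w$ lie in the same piece, then $z(w)-z(v)=\xi(w)-\xi(v)$. If they lie in distinct pieces of the same depth, then $|z(w)-z(v)|\ge9$.
\item[(B)] If $v$ lies in a piece $C$ of positive depth, then $|z(v)/\Lambda-z(s(C))|<\eta/8$.
\item[(C)] Every vertex $v$ satisfies $R\le z(v)/\Lambda^{\dep(v)}\le R+1$.
\end{itemize}
Properties (B) and (C) hold because $0\le10\,\iota(C)+\xi(v)\le11n$, while $11n/\Lambda<\eta/8$ and $11n/(\Lambda-1)<1$. The first part of (A) is immediate. We prove the second part by induction on the depth, letting $C$ and $C'$ be the two pieces. If $s(C)=s(C')$, then $|z(w)-z(v)|\ge10-1$. Otherwise, (A) for the previous depth gives $|z(s(C))-z(s(C'))|\ge\eta$, and so $|z(w)-z(v)|\ge\Lambda\eta-11n\ge9$.

We now pass from $H$ to $G$. The coordinate $\ell$ will act by a multiplication, which commutes with the multiplication by $\Lambda$ and changes the local differences only slightly. Choose $\mu>1$ with $\mu^N<1+\eta/8$, and define
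\[
x(v,\ell)=\mu^\ell z(v).
\]
By (C), this number lies in the interval $S(\dep(v),\ell)$, where
\[
S(j,\ell)=\bigl[\Lambda^j\mu^\ell R,\ \Lambda^j\mu^\ell(R+1)\bigr].
\]
The numbers $\Lambda^j\mu^\ell$ with $0\le j<n$ and $0\le\ell\le N$ are pairwise distinct, since $\mu^N<\Lambda$. We fix $R$ so large that any two of the corresponding intervals $S(j,\ell)$ are at distance more than~$2$. Together with (A), this makes $x$ injective.

Let $\psi$ be a proper $4$-colouring of~$H$. We give the vertex $(v,\ell)$ the colour
\[
\bigl(\psi(v),\ \dep(v)\bmod3,\ \ell\bmod(2q+1)\bigr).
\]
This is a proper colouring of~$G$. The weight from a colour $(i,j,\ell)$ to a colour $(i',j',\ell')$ is $\Lambda^\alpha\mu^\beta$, where $\alpha\in\{-1,0,1\}$ is congruent to $j'-j$ modulo $3$, and $\beta\in\{-q,\dotsc,q\}$ is congruent to $\ell'-\ell$ modulo $2q+1$. We have defined a labelling of $G$ with $12(2q+1)$ colours.

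By Lemma~\ref{lem-pieces}, we can orient $G$ so that every arc, from $(v,\ell)$ to $(u,\ell')$ say, has one of two forms:
\begin{itemize}
\item $u$ lies in the same piece as $v$, and it is a target of $s=v$, or
\item $u$ lies in the shadow of the piece $C$ containing $v$, and it is a target of $s=s(C)$.
\end{itemize}
The out-degrees are at most $8(2q+1)$.

Consider such an arc, and let $D\in\cD$ be the set provided by Lemma~\ref{lem-tree} for the target $u$ of~$s$. We claim that $D$ selects the arc. The weight between the two colours is $\lambda=\Lambda^{\dep(u)-\dep(v)}\mu^{\ell'-\ell}$. By (C), the number $\lambda x(v,\ell)$ lies in $S(\dep(u),\ell')$. It is equal to $\mu^{\ell'}(z(s)+e)$, where $e=0$ for an arc of the first form, and $|e|<\eta/8$ by (B) for an arc of the second form.

Let $(w,\ell'')$ be any vertex of $G$ with the same colour as $(u,\ell')$, and let $\delta=x(w,\ell'')-\lambda x(v,\ell)$ be its offset. If $(\dep(w),\ell'')\ne(\dep(u),\ell')$, then $|\delta|>2$ by the choice of $R$, and so $\delta\notin D$. Otherwise,
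\[
\delta=\mu^{\ell'}\bigl(z(w)-z(s)-e\bigr).
\]
If $w$ is outside the piece of $s$, then $|\delta|>8$ by (A), and again $\delta\notin D$. If $w$ is in the piece of $s$, then
\[
\bigl|\delta-(\xi(w)-\xi(s))\bigr|\le(\mu^{\ell'}-1)+\mu^{\ell'}|e|<\eta.
\]
By the choice of $\eta$, we have $\delta\in D$ if and only if $\xi(w)-\xi(s)\in D$, that is, if and only if $w=u$. This proves the claim.

The theorem follows from Lemma~\ref{lem-select} with $c=12(2q+1)$, $d=8(2q+1)$, $t=33$ and $m=7(\lfloor\log n\rfloor+1)$.
\end{proof}

\section{Planar graphs of bounded degree}\label{sec-degree}

For graphs of bounded degree, we construct a labelling in which the edges have only a bounded number of distinct offsets. We start from a disk packing. Malitz and Papakostas~\cite{MP} proved that the vertices of any plane triangulation of maximum degree $d$ can be represented by disks with disjoint interiors, so that the disks of adjacent vertices touch and the ratio of their radii is bounded by a constant depending only on~$d$. We apply this to an auxiliary graph, in order to keep the dependence on the degree polynomial.

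\begin{lemma}\label{lem-disks}
For every $\Delta\ge2$ there is a number $M=2^q\le\Delta^{O(1)}$, with $q$ a positive integer, such that the following holds. The vertices $v$ of any planar graph of maximum degree at most $\Delta$ can be assigned disks with disjoint interiors, with centres $o_v$ and radii $r_v$, so that any two adjacent vertices $u$ and $v$ satisfy $r_v\le Mr_u/2$ and $|o_u-o_v|\le Mr_u$.
\end{lemma}
\begin{proof}
Distinct components can be placed far apart, and components with at most two vertices are trivial. We may thus assume that we have a connected plane graph with at least three vertices. Replace each vertex $v$ by a binary tree with root $v$, with $\deg(v)$ leaves and with height at most $\lceil\log\Delta\rceil$. Attach the edges of $v$ to the leaves, respecting their cyclic order. The new plane graph has maximum degree at most three, and vertices that were adjacent are now at distance at most $L=2\lceil\log\Delta\rceil+1$.

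Inside each face, with boundary walk $w_1,\dotsc,w_k$, draw a new cycle $z_1,\dotsc,z_k$. Join $z_i$ to $w_i$ and $w_{i+1}$, with indices modulo $k$, and triangulate the new cycle by a zigzag path. We obtain a triangulation of maximum degree at most nine.

In the disk packing of this triangulation, the radii of adjacent disks differ by at most an absolute factor $K\ge1$. Along a path of length at most $L$ from $u$ to $v$, all the radii are at most $K^Lr_u$, and hence $|o_u-o_v|\le2LK^Lr_u$. We let $M$ be the least power of two that is at least $2LK^L$.
\end{proof}

Following Keszegh, Pach and P\'alv\"olgyi~\cite{KPP}, who used this device to draw planar graphs with few slopes, we will round the centre of each disk to a dyadic grid whose spacing is comparable to its radius.

\begin{theorem}\label{thm-degree}
There is an absolute constant $C$ such that every planar graph $G$ of maximum degree at most $\Delta$, where $\Delta\ge2$, satisfies $\obsc(G)\le\Delta^C$.
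\end{theorem}
\begin{proof}
Take the disks and the number $M=2^q$ from Lemma~\ref{lem-disks}. For each vertex $v$, let $s_v$ be the integer with $2^{s_v}\le r_v<2^{s_v+1}$. Let $p_v=2^{s_v}(a_v,b_v)$ be a point of the grid $2^{s_v}\mathbb{Z}^2$ nearest to~$o_v$. It lies in the interior of the disk of $v$, so the points $p_v$ are pairwise distinct. Define
\[
x(v)=a_v+\sqrt2\,b_v+\sqrt3\cdot2^{-s_v}.
\]
Since $1$, $\sqrt2$ and $\sqrt3$ are linearly independent over the rationals, $x(v)$ determines~$p_v$. Thus $x$ is injective.

Planar graphs are $5$-degenerate, so $G$ has a proper $6$-colouring $\psi$ and an orientation with out-degrees at most five. Give $v$ the colour $(\psi(v),\,s_v\bmod(2q+1))$. The weight from a colour $(i,j)$ to a colour $(i',j')$ is $2^\alpha$, where $\alpha\in\{-q,\dotsc,q\}$ is congruent to $j-j'$ modulo $2q+1$.

Consider an arc $(v,u)$. We have $2^{s_v}\le r_v\le Mr_u/2<M2^{s_u}$, and the same holds with $u$ and $v$ exchanged. Hence $|s_v-s_u|<q$, and the weight between the two colours is $\lambda=2^{s_v-s_u}$. The multiples of $\sqrt3$ cancel in the offset, which is
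\[
\delta(v,u)=(a_u-\lambda a_v)+\sqrt2\,(b_u-\lambda b_v).
\]
The two brackets are integer multiples of~$1/M$. They are also the coordinates of the vector $2^{-s_u}(p_u-p_v)$, and
\[
|p_u-p_v|\le r_u+|o_u-o_v|+r_v\le2Mr_u<4M\cdot2^{s_u}.
\]
Each bracket therefore has at most $8M^2$ possible values, and the arcs of $G$ have at most $64M^4$ distinct offsets.

Let $\cD$ consist of one open interval centred at each of these offsets, with radius smaller than the distance between any two distinct values of~$x$. If $w$ has the same colour as $u$, then $\delta(v,w)-\delta(v,u)=x(w)-x(u)$. Hence the interval centred at $\delta(v,u)$ selects the arc $(v,u)$. We apply Lemma~\ref{lem-select} with $c=6(2q+1)$, $d=5$, $t=64M^4$ and $m=1$. Since $M\le\Delta^{O(1)}$, the theorem follows.
\end{proof}

\section{Concluding remarks}

The main question that we leave open is whether all planar graphs have bounded convex obstacle number. By Theorem~\ref{thm-degree}, a family of planar graphs with unbounded convex obstacle number must have unbounded degree, and by Theorem~\ref{thm-log}, a planar graph that needs $h$ convex obstacles must have $2^{\Omega(h)}$ vertices.

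In the proof of Theorem~\ref{thm-log}, the logarithm arises only as the number of ranks in Lemma~\ref{lem-tree}. The construction therefore uses a bounded number of obstacles whenever the trees $T_C$ have bounded rank. We do not know how to treat trees of large rank with fewer intervals.

We have made no attempt to optimise the constants, which are large. It would also be interesting to know whether planar graphs of maximum degree $\Delta$ have convex obstacle number $O(\log\Delta)$. For planar graphs, such a bound would contain both of our theorems.

\end{document}
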